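\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Var}{Var}

\title{\vspace*{-.5in}Central Limit Theorem for Majority Dynamics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \textit{majority dynamics}, the vertices of a graph are colored red and blue, and in each round they all adopt the color that is more common among their neighbors. Berkowitz and Devlin proved a central limit theorem and a variance estimate for the number of red vertices after one round on $G_{n,p}$, starting from a fixed coloring. Their argument estimates every moment through $p$-biased Fourier expansions.

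We give a short, self-contained proof of their theorem. We let the two ends of each edge see correlated copies of it, and we differentiate with respect to the correlation. This compares the number of red vertices with a sum of independent indicators, at the cost of one second-moment computation. The argument also weakens the original hypothesis and removes one of the original error terms.
\end{abstract}

\section{Introduction}
\textit{Majority dynamics} describes how two competing opinions, red and blue, spread through a network. In one step, every vertex looks at the current colors of its neighbors and takes whichever is more frequent, keeping its own color if the counts are equal. On a random graph, the eventual winner is often decided by small fluctuations in the very first step, so it is useful to know the distribution of that step precisely. This note gives an elementary way to find it.

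\subsubsection*{Notation}
We fix a partition of an $n$-element set $V$ into red vertices $R_0$ and blue vertices $B_0$. We then sample $G_{n,p}$ on $V$, so that pairs are joined independently with probability $p \in (0,1)$. The set of vertices that are red after one step is $R_1$. Put $s_v = 1$ for $v \in R_0$ and $s_v = -1$ for $v \in B_0$.

Let $(\eta_v)_{v \in V}$ be independent Bernoulli$(p)$ variables, and let $W = \sum_v s_v \eta_v$. Thus $W$ is the difference of independent variables $Bin(|R_0|,p)$ and $Bin(|B_0|,p)$. The parameters of the problem are
\[
\Delta = \Big| |R_0| - |B_0| \Big|, \qquad \sigma = \sqrt{np(1-p)}, \qquad \mu = \Prob(W \geq 0)\, \Prob(W \leq 0).
\]
Note that $|\E W| = \Delta p$ and $\Var W = \sigma^2 \leq n$. The constants in our $\Oh(\cdot)$ estimates are absolute. In limits, $n$ tends to infinity and both $p$ and the coloring may vary with $n$. The standard normal distribution function is denoted by $\Phi$.

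\subsubsection*{Previous results for random graphs}
Benjamini, Chan, O'Donnell, Tamuz, and Tan \cite{BCOTT} studied a uniformly random initial coloring with $p \geq C/\sqrt{n}$, and showed that the initial majority takes over the graph with probability at least $0.4$. Fountoulakis, Kang, and Makai \cite{FKM} brought this probability arbitrarily close to $1$. Recently, Goel and Sah \cite{GS} proved that unanimity is reached with high probability whenever $np \geq n^{\varepsilon}$. For fixed colorings, Tran and Vu \cite{TV} discovered that a lead of constant size already matters in $G_{n,1/2}$.

Berkowitz and Devlin \cite{BD} proved a central limit theorem for $|R_1|$, and used it to show that a lead of three is enough to bias the outcome. To estimate the $k$th moment, they expand the vertex indicators in the $p$-biased Fourier basis, sort $k$-tuples of vertices by their pattern of repetitions, and pair red vertices with blue ones to cancel the contributions of perfect matchings. Jaffe \cite{Jaffe} later adapted this calculation to a shifted majority rule.

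Sah and Sawhney \cite{SS} took another route, through the degree-sequence models of McKay and Wormald \cite{MW} and McKay and Skerman \cite{MS}, which rest on asymptotic enumeration. They obtained a joint local limit theorem for the first step and showed that a lead of one suffices. Their local limit theorem is finer than the result of \cite{BD}, but it requires $\Delta$ to be at most about $(\log n)^{1/4}$ and $\min(p,1-p)$ to be at least about $(\log n)^{-1/4}$. To our knowledge, the moment calculation has remained the only proof of the full theorem of \cite{BD}.

\subsubsection*{Our results}
We prove that theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $R_0, B_0$ be a fixed coloring, with $R_1$, $\Delta$, $\sigma$, and $\mu$ as above.
\begin{itemize}
\item[(i)] We always have $\Var |R_1| = n\mu + \Oh(n/\sigma)$.
\item[(ii)] If $\mu^2 \sigma \to \infty$, then $\Var |R_1| \sim n \mu$, and for all fixed $x < y$,
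\[
\Prob\left( x \leq \frac{|R_1| - \E|R_1|}{\sqrt{n\mu}} \leq y \right) \longrightarrow \Phi(y) - \Phi(x).
\]
\end{itemize}
The hypothesis of (ii) holds if $\sigma \to \infty$ and $\log(1/\mu) = o(\log \sigma)$. This last condition holds whenever $\sigma \to \infty$ and $\Delta p /\sigma$ is bounded.
\end{theorem}

This contains \cite[Theorem 1]{BD}, where the error in (i) is $\Oh(\Delta + n/\sigma)$ and (ii) is proved assuming $\sigma \to \infty$ and $\log(1/\mu) = o(\log \sigma)$.

The new colors of two vertices are dependent only because both look at the edge between them. If each vertex had a private copy of its edges, then $|R_1|$ would be a sum of independent indicators. We move continuously from that model to the true one. Along the way, an edge matters only when it is pivotal for both of its ends, and it then counts positively if the ends started with the same color and negatively otherwise. It is enough to show that this signed count is small, which we do by computing its second moment. No calculation involves more than four vertices at a time.

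The interpolation is a Bernoulli analogue of Slepian's Gaussian interpolation \cite{Slepian}, and its derivative is found as in the Margulis--Russo formula \cite{Margulis, Russo}. The source of the cancellation is that the chance of being pivotal barely depends on the colors involved. That observation is due to Berkowitz and Devlin (see the proof of \cite[Lemma 10(v)]{BD}). Our contribution is the comparison that lets it be used without expanding higher moments.

\subsection*{Outline of paper}
Section \ref{sect:lemmas} records standard facts about binomial variables. Section \ref{sect:proof} proves Theorem \ref{main}, apart from the second-moment computation, which is carried out in the Appendix.

\section{Known technical lemmas}\label{sect:lemmas}
Besides Fourier inversion and L\'evy's continuity theorem, we use the following case of the Lindeberg--Feller theorem (see \cite[Chapter 3]{Durrett} for all three).

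\medskip

\noindent \textbf{Central limit theorem:} If each $Y_n$ is a finite sum of independent variables taking values in $[-1,1]$ and $\Var Y_n \to \infty$, then $(Y_n - \E Y_n)/\sqrt{\Var Y_n}$ converges in distribution to a standard normal.

\medskip

For $S \subseteq V$, write $W_S = \sum_{v \notin S} s_v \eta_v$, and set $a = \Prob(W = 0)$. The next estimates are standard (compare \cite[Lemma 9]{BD}), and we include their proof.

\begin{lemma}\label{binomial}
Let $|S| \leq 4$, and let $k$ be an integer. Then
\begin{itemize}
\item[(i)] $\Prob(W_S = k) = \Oh(1/\sigma)$, and in particular $a = \Oh(1/\sigma)$;
\item[(ii)] $\Prob(W_S = k) = a + \Oh(1/\sigma^2)$ if $|k| \leq 4$;
\item[(iii)] $a^2 \Delta^2 = \Oh(n^2/\sigma^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $n < 8$, then $\sigma$ is bounded and (i) and (ii) are trivial. Otherwise $W_S$ has at least $n/2$ summands. For $|\theta| \leq \pi$ we have
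\[
|1-p+pe^{\pm i\theta}|^2 = 1 - 4p(1-p)\sin^2(\theta/2) \leq e^{-4p(1-p)\theta^2/\pi^2},
\]
so $|\E e^{i\theta W_S}| \leq e^{-\sigma^2\theta^2/\pi^2}$. The inversion formula $\Prob(W_S = k) = \frac{1}{2\pi}\int_{-\pi}^{\pi} e^{-ik\theta}\, \E e^{i\theta W_S}\, d\theta$ now gives (i), and it also gives
\[
|\Prob(W_S = k) - \Prob(W_S = j)| \leq \frac{|k-j|}{2\pi} \int_{-\pi}^{\pi} |\theta| e^{-\sigma^2\theta^2/\pi^2}\, d\theta = \Oh\left(\frac{|k-j|}{\sigma^2}\right).
\]
Conditioning on $(\eta_v)_{v \in S}$ shows that $a$ is a weighted average of the numbers $\Prob(W_S = j)$ with $|j| \leq 4$, which proves (ii).

Finally, $a (\Delta p)^2 \leq \sigma^2$ by Chebyshev's inequality. Since $1/p \leq n/\sigma^2$, this gives $a^2\Delta^2 \leq a n^2/\sigma^2$, and (iii) follows from (i).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect:proof}
Let $Y$ be a sum of \textit{independent} indicators, one for each $v \in V$, with success probabilities $q_v = \Prob(v \in R_1)$. Then $\E Y = \E|R_1|$. We will show that
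\begin{equation}\label{variance}
\Var |R_1| = \Var Y + \Oh(n/\sigma),
\end{equation}
and that for every real $\theta$,
\begin{equation}\label{characteristic}
\E e^{i\theta |R_1|} = \E e^{i\theta Y} + \Oh\left( \frac{n\theta^2}{\sqrt{\sigma}} + n|\theta|^3 \right).
\end{equation}

\subsubsection*{Deducing the theorem from \eqref{variance} and \eqref{characteristic}}
We have $q_v = \Prob(s_v/2 + W_{\{v\}} > 0)$, where the term $s_v/2$ breaks ties. If $|W| \geq 2$, then $s_v/2 + W_{\{v\}}$ has the same sign as $W$. Moreover, $\Prob(|W| \leq 1) = \Oh(1/\sigma)$ by Lemma \ref{binomial}(i). Hence $q_v = \Prob(W \geq 0) + \Oh(1/\sigma)$ and $1 - q_v = \Prob(W \leq 0) + \Oh(1/\sigma)$, so
\[
\Var Y = \sum_{v} q_v(1-q_v) = n\mu + \Oh(n/\sigma).
\]
Together with \eqref{variance}, this proves (i).

Now suppose $\mu^2\sigma \to \infty$. As $\mu \leq 1$ and $n \geq \sigma^2$, the quantities $\mu\sigma$, $n\mu^3$, and $n\mu$ all tend to infinity too. Therefore $\Var |R_1| \sim \Var Y \sim n\mu \to \infty$, and $(Y - \E Y)/\sqrt{n\mu}$ converges to a standard normal. For fixed $\lambda$ and $\theta = \lambda/\sqrt{n\mu}$, the error in \eqref{characteristic} is
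\[
\Oh\left( \frac{\lambda^2}{\mu\sqrt{\sigma}} + \frac{|\lambda|^3}{\sqrt{n\mu^3}} \right) = o(1).
\]
Since $|R_1|$ and $Y$ have the same mean, the characteristic function of $(|R_1| - \E|R_1|)/\sqrt{n\mu}$ also tends to $e^{-\lambda^2/2}$. This proves (ii).

For the last two assertions, let $\sigma \to \infty$. If $\log(1/\mu) = o(\log\sigma)$, then $\mu^2\sigma = \sigma^{1-o(1)} \to \infty$. If $\Delta p \leq K\sigma$ for a constant $K$, then the central limit theorem for $W$ gives $\mu \geq \Phi(-K)^2 - o(1)$, so $\log(1/\mu)$ is bounded.

\subsubsection*{Set up for the interpolation}
Fix $t \in [0,1]$. Independently for each unordered pair $\{u,v\} \subseteq V$, draw two Bernoulli$(p)$ bits $\xi_{uv}$ and $\xi_{vu}$ as follows. With probability $t$ they are \textit{shared} (both equal to a single sample), and with probability $1-t$ they are \textit{private} (two independent samples). We write $\E_t$ for expectation in this model, and think of $\xi_{uv}$ as recording whether $u$ regards $v$ as a neighbor. Define
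\[
X_u = \mathbf{1}\Big\{ \frac{s_u}{2} + \sum_{w \neq u} s_w \xi_{uw} > 0 \Big\}, \qquad N = \sum_{u \in V} X_u.
\]
For every $t$, the bits $(\xi_{uw})_{w \neq u}$ seen by a given vertex $u$ are independent, so $\E_t X_u = q_u$. At $t = 1$ the bits describe $G_{n,p}$, and $N$ is distributed as $|R_1|$. At $t=0$ the $X_u$ are independent, and $N$ is distributed as $Y$.

The bit $\xi_{uv}$ is pivotal for $X_u$ exactly when the indicator
\[
I_{uv} = \mathbf{1}\Big\{ \sum_{w \neq u,v} s_w \xi_{uw} = -\frac{s_u + s_v}{2} \Big\}
\]
equals $1$, and in that case raising $\xi_{uv}$ from $0$ to $1$ changes $X_u$ by $s_v$. In other words,
\begin{equation}\label{pivotal}
X_u = X_u\big|_{\xi_{uv} = 0} + s_v I_{uv}\, \xi_{uv}.
\end{equation}
The signed count of doubly pivotal pairs is
\[
Q = \sum_{u \neq v} s_u s_v I_{uv} I_{vu},
\]
where sums over $u \neq v$ run over ordered pairs. The following lemma is proved in the Appendix. Part (i) alone would only give $\E_t |Q| = \Oh(n^2/\sigma^2)$, and the other two parts improve on this by using the signs.

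\begin{lemma}\label{moments}
For all $t \in [0,1]$,
\begin{itemize}
\item[(i)] $\E_t[I_{uv}I_{vu}] = \Oh(1/\sigma^2)$ whenever $u \neq v$;
\item[(ii)] $\E_t Q = \Oh(n^2/\sigma^3)$;
\item[(iii)] $\E_t Q^2 = \Oh(n^4/\sigma^5)$.
\end{itemize}
\end{lemma}

\subsubsection*{Differentiating in $t$}
For $f : \mathbb{Z} \to \mathbb{C}$, let $D^2 f(m) = f(m+2) - 2f(m+1) + f(m)$, and put $N_{uv} = N - X_u - X_v$. We claim that
\begin{equation}\label{derivative}
\frac{d}{dt}\, \E_t f(N) = \frac{\sigma^2}{2n} \sum_{u \neq v} s_u s_v\, \E_t\big[ I_{uv} I_{vu}\, D^2 f(N_{uv}) \big].
\end{equation}
The law of the bits is a product, over unordered pairs, of factors that are affine in $t$. By the product rule, the derivative is the sum over $\{u,v\}$ of the change in the expectation of $f(N)$ when that one pair is switched from private to shared.

To compute this change, condition on the bits of all other pairs. This fixes $N_{uv}$, $I_{uv}$, and $I_{vu}$. Because $X_u, X_v \in \{0,1\}$, we have
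\[
f(N) = f(N_{uv}) + (X_u + X_v)\big(f(N_{uv}+1) - f(N_{uv})\big) + X_u X_v\, D^2 f(N_{uv}).
\]
By \eqref{pivotal}, the switch preserves the conditional means of $X_u$ and $X_v$, and it changes their conditional covariance from $0$ to $p(1-p) s_u s_v I_{uv} I_{vu}$. So only the last term contributes. Summing over pairs and using $p(1-p) = \sigma^2/n$ gives \eqref{derivative}.

\subsubsection*{Establishing \eqref{variance} and \eqref{characteristic} assuming Lemma \ref{moments}}
First take $f(m) = m^2$, for which $D^2 f = 2$. By \eqref{derivative} and Lemma \ref{moments}(ii),
\[
\frac{d}{dt}\, \E_t N^2 = \frac{\sigma^2}{n}\, \E_t Q = \Oh(n/\sigma).
\]
Since $\E_t N$ is constant in $t$, integrating over $[0,1]$ gives \eqref{variance}.

Next take $f(m) = e^{i\theta m}$, for which $D^2 f(m) = (e^{i\theta}-1)^2 e^{i\theta m}$. We have $|e^{i\theta}-1| \leq |\theta|$ and $|e^{i\theta N_{uv}} - e^{i\theta N}| \leq 2|\theta|$. Replacing $e^{i\theta N_{uv}}$ by $e^{i\theta N}$ in \eqref{derivative} therefore yields
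\[
\left| \frac{d}{dt}\, \E_t e^{i\theta N} \right| \leq \frac{\sigma^2\theta^2}{2n} \left( \Big| \E_t\big[Q e^{i\theta N}\big] \Big| + 2|\theta| \sum_{u \neq v} \E_t[I_{uv}I_{vu}] \right).
\]
By Cauchy--Schwarz and Lemma \ref{moments}(iii), the first term in the parentheses is $\Oh(n^2/\sigma^{5/2})$. By Lemma \ref{moments}(i), the second is $\Oh(|\theta| n^2/\sigma^2)$. The derivative is thus $\Oh(n\theta^2/\sqrt{\sigma} + n|\theta|^3)$, and integrating over $[0,1]$ gives \eqref{characteristic}. \qed

\section{Appendix}
\subsection*{Proof of Lemma \ref{moments}}
\begin{proof}
Let $S$ be a set of $m$ vertices, where $2 \leq m \leq 4$, and for each $u \in S$ choose any $u' \in S \setminus \{u\}$. Condition on all bits $\xi_{xy}$ with $x,y \in S$. The bits $\xi_{uw}$ with $u \in S$ and $w \notin S$ belong to distinct pairs, none of which lies inside $S$, so they remain independent Bernoulli$(p)$ variables. The sums $\sum_{w \notin S} s_w\xi_{uw}$, for $u \in S$, are therefore independent copies of $W_S$.

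Under this conditioning, $I_{uu'}$ indicates that the sum belonging to $u$ equals a prescribed integer in $[-3,3]$. By Lemma \ref{binomial}, this has a probability that is both $\Oh(1/\sigma)$ and $a + \Oh(1/\sigma^2)$. Multiplying these $m$ probabilities and averaging over the conditioning gives
\begin{equation}\label{product}
\E_t \prod_{u \in S} I_{uu'} = \Oh(\sigma^{-m}) \qquad \text{and} \qquad \E_t \prod_{u \in S} I_{uu'} = a^m + \Oh(\sigma^{-m-1}).
\end{equation}

\paragraph*{Claims (i) and (ii):} The first is \eqref{product} with $m=2$. For the second, $\sum_{u \neq v} s_u s_v = \Delta^2 - n$, so
\[
\E_t Q = a^2(\Delta^2 - n) + \Oh(n^2/\sigma^3).
\]
Here $a^2\Delta^2 = \Oh(n^2/\sigma^3)$ by Lemma \ref{binomial}(iii), and $a^2 n = \Oh(n/\sigma^2) = \Oh(n^2/\sigma^3)$ because $\sigma \leq n$.

\paragraph*{Claim (iii):} Expand $Q^2$ as the sum of $s_u s_v s_x s_y\, I_{uv}I_{vu}I_{xy}I_{yx}$ over $u \neq v$ and $x \neq y$. When all four vertices are distinct, \eqref{product} applies with $m=4$. The signs of these terms add up to $\Delta^4 + \Oh(n^3)$, since the signs over all of $V^4$ add up to $\Delta^4$.

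For $m \in \{2,3\}$, there are $\Oh(n^m)$ terms involving exactly $m$ vertices. In such a term, each vertex is the first index of at least one indicator. Keeping just one indicator per vertex can only increase the product of indicators, so its expectation is $\Oh(\sigma^{-m})$ by \eqref{product}. Altogether,
\[
\E_t Q^2 = a^4\Delta^4 + \Oh\left( \frac{n^3}{\sigma^4} + \frac{n^4}{\sigma^5} + \frac{n^3}{\sigma^3} + \frac{n^2}{\sigma^2} \right).
\]
Since $\sigma^2 \leq n$, each of the four fractions is at most $n^4/\sigma^5$. Finally, $a^4\Delta^4 \leq (a^2\Delta^2)(a^2n^2) = \Oh(n^4/\sigma^5)$ by Lemma \ref{binomial}.
\end{proof}

\end{document}
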